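\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper, margin=3.2cm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\sltwo}{\mathfrak{sl}_2}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Simple free modules over generalized Weyl algebras]{A short proof of simplicity for free modules over generalized Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Lopes and Nilsson constructed simple modules over a generalized Weyl algebra $R(\sigma,a)$, with $R$ a PID, which are free of any prescribed finite rank over $R$. We give a short proof of their theorem, using only divisibility in $R$: in a nonzero submodule, the vectors with a suitable minimal support are precisely the multiples of the first basis vector. The same argument leads to a necessary and sufficient condition for the simplicity of these modules over an arbitrary integral domain.
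\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Bavula's generalized Weyl algebras (GWAs) $R(\sigma,a)$ provide a common setting for the first Weyl algebra, the minimal primitive quotients of $U(\sltwo)$ and many of their deformations. For the basic examples, the work of Block~\cite{Bl81} and Bavula~\cite{Ba92} describes the simple $R$-torsionfree modules by means of irreducible elements in a skew Laurent polynomial ring. Deciding whether a concrete module is simple remains a separate task.

This task has been studied in particular for modules which are free of finite rank over $R$. Simple $\sltwo$-modules of this kind were found in every rank by Plaza Mart\'in and Tejero Prieto~\cite{MP17}. Lopes and Nilsson~\cite[Theorem~5.7]{LN25} then treated all GWAs over a PID in which $a$ is a nonzero nonunit and the irreducibles have infinite $\sigma$-orbits. To each minimal irreducible factor $a_0$ of $a$ and each $n\geq1$ they attached a simple module $V_n(a_0)$ of rank $n$. Their proof has two parts. First they eliminate the coordinates of a vector one by one, using a lemma on equations between multisets of integers to ensure that the vector stays nonzero. Then they pass to the GWA generated by $R$, $x^n$ and $y^n$, transfer the minimality hypothesis to it, and apply a simplicity criterion derived from their classification of submodules in rank one.

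Later work concerns particular algebras over $\C$. For $\sltwo$ and the Weyl algebra, Mazorchuk and Xu~\cite{MX26} classify the simple torsionfree modules of rank $n$ that admit a $\Z/n\Z$-grading, a class which contains the $V_n(a_0)$. They determine when a skew binomial $x^n-\beta$ is irreducible over $\C(h)$ and then compute a socle by a case analysis. Grantcharov, Nguyen and Zhao~\cite{GNZ26} use coherent families to decide when a Cartan-free $\sltwo$-module with central character has a proper submodule of the same rank.

In this paper we prove the theorem of Lopes and Nilsson, in its full generality, by one direct argument. We look at all vectors of a submodule with a fixed minimal support. These are the multiples of a single vector $w$. Applying large powers of $x$ and $y$ shows that the nonzero coordinates of $w$ are units, and then it is immediate that there is only one of them. Because the units are obtained first, no multiset equation or irreducibility criterion is needed. Nor do we use an auxiliary GWA or any result in rank one.

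The modules, and the idea of using the diagonal action of $x^n$ and $y^n$ on vectors of small support, come from~\cite{LN25}. Choosing a minimal support is the classical device in Artin's proof of the independence of characters, and it also occurs in the version of Schur's lemma in~\cite{MX26}. Shifting an element until it becomes coprime to itself is familiar from denominator bounds for difference equations~\cite{Ab89,CPS08}. Our contribution is the way in which these ideas are combined, and the resulting criterion over integral domains.

\subsection*{Structure of the paper}
Section~\ref{S:mods} recalls the modules, and Section~\ref{S:PID} proves the theorem of Lopes and Nilsson. The rest of the paper is supplementary. In Section~\ref{S:domain} we remove the PID hypothesis and prove a converse, and Section~\ref{S:ex} gives two examples.

\subsection*{Conventions and notation}
Throughout, $R$ is a commutative integral domain, $\sigma$ is an automorphism of $R$, and $0\neq a\in R$. We write $r\sim s$ when $r$ and $s$ are associates. Orbits of irreducible elements under $\sigma$ are taken up to associates. The standard basis of $R^n$ is $e_1,\dots,e_n$, and $v_i=\pi_i(v)$ is the $i$th coordinate of $v$. The \emph{support} of $v$ is the set of $i\in\{1,\dots,n\}$ with $v_i\neq0$.

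\section{The modules $V_n(\p)$}\label{S:mods}

The GWA $A=R(\sigma,a)$ is the ring obtained by adjoining to $R$ two elements $x,y$ with relations
\[
xr=\sigma^{-1}(r)x,\qquad yr=\sigma(r)y,\qquad xy=a,\qquad yx=\sigma(a)\qquad(r\in R).
\]

\begin{defi}[\cite{LN25}]
Let $\p$ be a divisor of $a$ and let $n\geq1$. For $i\in\Z$, put $\p_i=\p$ if $n\mid i$ and $\p_i=1$ otherwise, and put $c_i=a/\p_i$. The $A$-module $V_n(\p)$ is the free $R$-module $R^n$ with
\[
x\cdot re_i=\p_i\,\sigma^{-1}(r)\,e_{i+1},\qquad y\cdot re_{i+1}=\sigma(c_ir)\,e_i,
\]
where the indices of the basis vectors are read modulo $n$.
\end{defi}

The relations of $A$ hold because $\p_ic_i=a$. For $1\leq i\leq n$ we have $e_i=x^{i-1}\cdot e_1$, so $e_1$ generates $V_n(\p)$. Since $x^n\cdot e_1=\p e_1$, we also have
\begin{equation}\label{E:xn}
x^n\cdot re_i=\sigma^{1-i}(\p)\,\sigma^{-n}(r)\,e_i.
\end{equation}
If $N$ is a positive multiple of $n$, then iterating \eqref{E:xn} and the formula for $y$ gives
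\begin{equation}\label{E:powers}
\begin{aligned}
x^N\cdot re_i&=\alpha_{i,N}\,\sigma^{-N}(r)\,e_i,&\qquad \alpha_{i,N}&=\prod_{0\leq j<N/n}\sigma^{1-i-jn}(\p),\\
y^N\cdot re_i&=\beta_{i,N}\,\sigma^{N}(r)\,e_i,& \beta_{i,N}&=\prod_{1\leq l\leq N}\sigma^{l}(c_{i+l-1}).
\end{aligned}
\end{equation}

\section{The case where $R$ is a PID}\label{S:PID}

An irreducible factor $a_0$ of $a$ is \emph{minimal} if $\sigma^{-k}(a_0)\nmid a$ for all $k>0$. Such a factor exists when $a$ is not a unit and all orbits are infinite: take any irreducible $z\mid a$, and let $a_0=\sigma^{-k}(z)$ for the largest $k$ such that $\sigma^{-k}(z)\mid a$.

\begin{thm}[{\cite[Theorem~5.7]{LN25}}]\label{T:main}
Suppose that $R$ is a PID in which every irreducible element has infinite $\sigma$-orbit, and let $a_0$ be a minimal irreducible factor of $a$. Then for every $n\geq1$ the $A$-module $V_n(a_0)$, which is free of rank $n$ over $R$, is simple.
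\end{thm}

\begin{proof}
Let $W$ be a nonzero submodule, and let $S$ be a set of least size among the supports of its nonzero vectors. Since $x$ shifts supports cyclically, we may assume that $1\in S$. Put
\[
U=W\cap\bigoplus_{i\in S}Re_i .
\]
Every nonzero vector of $U$ has support exactly $S$, so $\pi_1$ identifies $U$ with a nonzero ideal of $R$. Hence $U=Rw$ for a vector $w$ with support $S$. By \eqref{E:powers}, $U$ is stable under $x^n$ and $y^n$.

We claim that $w_i$ is a unit for each $i\in S$. As $w_i$ has finitely many irreducible factors, each with infinite orbit, it is coprime to both $\sigma^{-N}(w_i)$ and $\sigma^{N}(w_i)$ for a sufficiently large multiple $N$ of $n$. The vectors $x^N\cdot w$ and $y^N\cdot w$ lie in $Rw$, so $w_i$ divides their $i$th coordinates $\alpha_{i,N}\sigma^{-N}(w_i)$ and $\beta_{i,N}\sigma^{N}(w_i)$. Therefore $w_i$ divides $\alpha_{i,N}$ and $\beta_{i,N}$. An irreducible factor of $w_i$ would thus be associate to some $\sigma^{-k}(a_0)$ with $k\geq0$, and would divide some $\sigma^l(a)$ with $l\geq1$. This gives $\sigma^{-(k+l)}(a_0)\mid a$, contrary to minimality, and the claim follows.

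Rescale $w$ so that $w_1=1$. By \eqref{E:xn}, the vector $x^n\cdot w\in Rw$ has first coordinate $a_0$, so it equals $a_0w$. Thus
\[
\sigma^{1-i}(a_0)\,\sigma^{-n}(w_i)=a_0w_i\qquad\text{for all }i\in S.
\]
Since $w_i$ is a unit, $\sigma^{1-i}(a_0)\sim a_0$, and minimality forces $i=1$. Hence $e_1=w\in W$, and so $W=V_n(a_0)$.
\end{proof}

\section{The case where $R$ is an integral domain}\label{S:domain}

The claim in the proof above says that $\pi_i(U)=R$. In this form it can be tested at maximal ideals, without any factorization. Recall that a \emph{$\sigma$-ideal} is an ideal $J$ of $R$ with $\sigma(J)=J$, and that $c_k=a/\p$ if $n\mid k$ and $c_k=a$ otherwise.

\begin{thm}\label{T:domain}
Let $R$ be an integral domain, let $\p$ be a nonunit divisor of $a$, and let $n\geq1$. Then $V_n(\p)$ is simple if and only if both of the following hold:
\begin{enumerate}
\item[(a)] the only $\sigma$-ideals of $R$ are $0$ and $R$;
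\item[(b)] $R\p+R\sigma^k(c_k)=R$ for all $k\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a) and (b). Given a nonzero submodule $W$, choose $S\ni1$ and $U$ as in the proof of Theorem~\ref{T:main}. For $i\in S$, the map $\pi_i$ identifies $U$ with a nonzero ideal $I$. By \eqref{E:powers}, for every positive multiple $N$ of $n$,
\begin{equation}\label{E:ideal}
\alpha_{i,N}\,\sigma^{-N}(I)\subseteq I\qquad\text{and}\qquad\beta_{i,N}\,\sigma^{N}(I)\subseteq I .
\end{equation}

Suppose that $I$ lies in a maximal ideal $\m$. For $j\geq0$ and $l\geq1$, the elements $\sigma^{1-i-jn}(\p)$ and $\sigma^l(c_{i+l-1})$ generate $R$, as one sees by applying $\sigma^{1-i-jn}$ to (b) with $k=i+l-1+jn$. So either $\m$ contains none of the $\alpha_{i,N}$, or it contains none of the $\beta_{i,N}$. By \eqref{E:ideal}, there is $\tau\in\{\sigma^{-n},\sigma^{n}\}$ with $\tau^j(I)\subseteq\m$ for all $j\geq0$. Then
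\[
J=\{r\in R\mid \tau^j(r)\in\m\text{ for all sufficiently large }j\}
\]
is a proper ideal containing $I$, and $\sigma^n(J)=J$. The product $J\sigma(J)\cdots\sigma^{n-1}(J)$ is a nonzero proper $\sigma$-ideal, which contradicts (a).

Thus $\pi_i\colon U\to R$ is an isomorphism for every $i\in S$. It follows that $U=Rw$, where $w_1=1$ and $w_i$ is a unit for all $i\in S$. As before, $x^n\cdot w=\p w$ gives $\sigma^{1-i}(\p)\sim\p$ for $i\in S$. If $i>1$, then $c_{i-1}=a$, so the nonunit $\p\sim\sigma^{i-1}(\p)$ divides $\sigma^{i-1}(c_{i-1})$, which contradicts (b). Hence $w=e_1$ and $W=V_n(\p)$.

Conversely, if $J$ is a $\sigma$-ideal then $\bigoplus_iJe_i$ is a submodule, so (a) is necessary. Suppose that (b) fails, say $\p$ and $\sigma^k(c_k)$ both lie in the maximal ideal $\m$. Put
\[
W=\{v\in V_n(\p)\mid \pi_1(y^j\cdot v)\in\m\text{ for all }j\geq0\}.
\]
This is an $R$-submodule which is stable under $y$ and does not contain $e_1$. It is also stable under $x$, because $\pi_1(x\cdot v)\in R\p$ and $y^jx=\sigma^j(a)y^{j-1}$ for $j\geq1$. Finally, let $r=\p\,\sigma^{-1}(\p)\cdots\sigma^{1-k}(\p)\neq0$. The first coordinate of $y^j\cdot re_1$ is zero unless $n\mid j$, in which case it is $\sigma^j(r)\prod_{l=1}^j\sigma^l(c_l)$. This is a multiple of $\p$ if $j<k$, and a multiple of $\sigma^k(c_k)$ if $j\geq k$. So $re_1\in W$, and $V_n(\p)$ is not simple.
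\end{proof}

\begin{rmk}
Let $R$ be a PID. Then (a) holds exactly when all irreducibles have infinite orbits. Indeed, the product over a finite orbit generates a $\sigma$-ideal, while $\sigma$ permutes the irreducible factors of a generator of any nonzero $\sigma$-ideal. Given (a), an irreducible $\p$ is coprime to $\sigma^k(\p)$ for all $k\geq1$, so it satisfies (b) if and only if it is minimal. The hypotheses on the orbits and on $a_0$ in Theorem~\ref{T:main} are therefore necessary. Condition (b) also holds for every divisor of $a$ whose irreducible factors are all minimal, which gives the extension noted in~\cite[Remark~5.8]{LN25}.
\end{rmk}

\section{Examples}\label{S:ex}

\subsection{Modules for $\sltwo$}
Let $\F$ be a field of characteristic $0$, let $b\in\F$, and take
\[
R=\F[h],\qquad\sigma(h)=h-2,\qquad a=-\tfrac14(h+b)(h-b+2).
\]
Then $A$ is a minimal primitive quotient of $U(\sltwo)$, see~\cite[Section~4.1]{LN25}, and all orbits are infinite. For $k\geq1$, we have $h+b\mid\sigma^k(a)$ exactly when $b=1-k$. So $V_n(h+b)$ is simple if and only if $b\notin\Z_{\leq0}$. Likewise, $a$ and $\sigma^k(a)$ have a common factor exactly when $k=\pm(b-1)$. So $V_n(a)$ is simple if and only if $b\notin\Z$ or $b\in1+n\Z$. For $\F=\C$, these simple modules belong to the class treated in~\cite{MX26}.

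\subsection{Base rings of higher dimension}
Let $\F$ be a field containing multiplicatively independent elements $q_1,\dots,q_d\in\F^\times$. Take $R=\F[t_1^{\pm1},\dots,t_d^{\pm1}]$ with $\sigma(t_j)=q_jt_j$, and let $a=t_1-1$. The monomials are eigenvectors of $\sigma$ with distinct eigenvalues, so every nonzero $\sigma$-ideal contains a monomial and equals $R$. Moreover, $\sigma^k(a)-q_1^ka=q_1^k-1$ is a unit for $k\geq1$. By Theorem~\ref{T:domain}, $V_n(a)$ is simple for all $n$, although $R$ is not a PID when $d\geq2$.

\end{document}
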